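\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}

\title{A short proof of the Taylor-like approximation of\\
center manifolds for rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

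\begin{document}
\maketitle

\begin{abstract}
A theorem of Blessing Neam\c tu and Rudik approximates the local random center
manifold of a rough differential equation (RDE), with an error of order $q+1$,
by a polynomial of degree $q$ whose coefficients are stationary solutions of
affine RDEs. We give a short proof of this theorem. The fixed point argument is
replaced by one scalar inequality between the errors at consecutive integer
times. This inequality follows from the chain rule near the origin and is
trivial away from it. If the error constant is allowed to be a tempered random
variable, the proof requires neither polynomial nonlinearities nor small
stationary coefficients.
\end{abstract}

\section{Introduction}

Near a non-hyperbolic equilibrium, questions of stability and bifurcation are
decided on a center manifold. To use this reduction one has to compute the
manifold, at least to finite order. For ordinary differential equations this is
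justified by the approximation theorem in~\cite[Theorem~3]{Carr}. We are
concerned with its counterpart for
\begin{equation}\label{rde}
  \dd u_t=[Au_t+F(u_t)]\,\dd t+G(u_t)\,\dd\bfW_t ,
\end{equation}
where $\bfW$ is a random geometric rough path of H\"older regularity
$\gamma\in(1/3,1/2]$. Such equations generate random dynamical
systems~\cite{BRS}. Their center manifolds were constructed as graphs of
functions $h^c$ in~\cite{KN}, and by means of the multiplicative ergodic theorem
in~\cite{GVR}.

Approximations of invariant manifolds have been obtained for random dynamical
systems in~\cite{Boxler}, for stochastic equations with linear multiplicative
noise in~\cite{CLW}, and for nonautonomous differential equations in~\cite{PR}.
For~\eqref{rde}, Blessing Neam\c tu and Rudik~\cite{BR} introduced a hierarchy
of affine RDEs with stationary solutions $\alpha_2,\dots,\alpha_q$. Their main
theorem is the estimate
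\begin{equation}\label{goal}
  \Big|h^c(\xi,\omega)-\sum_{i=2}^q\alpha_i(\omega)\xi^i\Big|\le K|\xi|^{q+1}
\end{equation}
on a ball of tempered radius, for polynomial $F,G$ and small $\alpha_i$.
Following Carr, they obtain the error as the fixed point of a modified
Lyapunov--Perron map. This map must be discretized, shown to preserve a set of
sequences of controlled paths, and shown to contract that set. We are not aware
of another proof. A related hierarchy of RDEs appears in the formal normal form
theory of~\cite{CKS}, which concerns hyperbolic equilibria.

The purpose of this note is to prove~\eqref{goal} by estimating the error
directly, on a single time interval of length one. The ansatz and the equations
for the $\alpha_i$ are those of~\cite{BR}. Using the distance to a graph as a
coordinate, and controlling it through the residual of the invariance equation,
are classical ideas, see~\cite[Chapter~2]{Carr}. The simplification comes from
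the observation that~\eqref{goal} is trivial outside any ball of tempered radius
once $K$ may be tempered. As a result, the one-step estimate extends to all
$\xi$ and can be iterated without controlling how long an orbit stays near the
origin.

We use the construction of $h^c$ in~\cite{KN}, which is needed to state the
theorem, together with the definition of the rough integral and the chain rule.
No lemma of~\cite{BR} and no differentiability of $h^c$ is used.

\subsection*{Structure of the paper}
Section~\ref{sec:p} fixes the notation and recalls how $h^c$ is defined.
Section~\ref{sec:main} contains the proof and ends with Theorem~\ref{thm:main},
whose second part is the theorem of~\cite{BR}. In Section~\ref{sec:app} we give
an example in which the error constant has to be random, and we compare the two
proofs.

\section{Preliminaries}\label{sec:p}

Throughout, $C$ is a deterministic constant which may change from line to line.
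It depends only on $\gamma$, the order $q$, and the fixed matrices and functions
occurring in the estimate.

\subsection{Rough paths}

Let $\bfW=(W,\W)$ be a geometric $\gamma$-H\"older rough path over $\R^d$, with
$\gamma\in(1/3,1/2]$. Unless stated otherwise, all norms of paths are taken on
$[-1,0]$. We put
\[
  w:=1+\|W\|_\gamma+\|\W\|_{2\gamma}.
\]
A pair $(Y,Y')$ of $\gamma$-H\"older paths is \emph{controlled} if the remainder
$R^Y_{s,t}:=Y_{s,t}-Y'_sW_{s,t}$ is $2\gamma$-H\"older, where $Y_{s,t}=Y_t-Y_s$.
We suppress $Y'$ and use the two norms
\[
  \|Y\|_{\cD}:=\|Y\|_\infty+\|Y'\|_\infty+\|Y'\|_\gamma+\|R^Y\|_{2\gamma},
  \qquad \tn{Y}:=\|Y\|_{\cD}+\|Y\|_\gamma .
\]
The first is the norm of~\cite{KN,BR}. The second is submultiplicative, and
\begin{equation}\label{norms}
  \tn{Y}\le(2+\|W\|_\gamma)\|Y\|_{\cD}\le 2w\|Y\|_{\cD}.
\end{equation}

We need two standard facts. First, for a controlled integrand $g$ the rough
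integral satisfies (\cite{Gubinelli}, \cite[Theorem~4.10]{FH})
\begin{equation}\label{sewing}
  \Big|\int_s^t g_r\,\dd\bfW_r-g_sW_{s,t}-g'_s\W_{s,t}\Big|
  \le C\big(\|W\|_\gamma\|R^g\|_{2\gamma}+\|\W\|_{2\gamma}\|g'\|_\gamma\big)|t-s|^{3\gamma}.
\end{equation}
Second, since $\bfW$ is geometric, the chain rule holds~\cite[Section~7.5]{FH}.
If $\dd Y=f\,\dd t+g\,\dd\bfW$ with $f$ continuous, $g$ controlled and $Y'=g$,
and if $H\in C^3$, then
$\dd H(Y)=\DD H(Y)f\,\dd t+\DD H(Y)g\,\dd\bfW$.
In particular, the variation of constants formula is valid.

\begin{lemma}\label{lem:tools}
Let $Y,Z,g$ be controlled, with $Y$ scalar, and let $f$ be continuous.
\begin{enumerate}
\item[(a)] $\tn{YZ}\le\tn{Y}\,\tn{Z}$.
\item[(b)] If $H\in C^2$ and $\tn{Z}\le1$, then $\tn{H(Z)}\le C$.
\item[(c)] For fixed $\lambda\in\R$, the path
\[
  I^\lambda[f,g]_t:=\int_{-1}^t e^{\lambda(t-s)}(f_s\,\dd s+g_s\,\dd\bfW_s),
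\]
with Gubinelli derivative $g$, satisfies
$\tn{I^\lambda[f,g]}\le Cw\,(\|f\|_\infty+\tn{g})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(YZ)'=Y'Z+YZ'$ and
$R^{YZ}_{s,t}=Y_sR^Z_{s,t}+R^Y_{s,t}Z_s+Y_{s,t}Z_{s,t}$. Apply
$\|YZ\|_\gamma\le\|Y\|_\gamma\|Z\|_\infty+\|Y\|_\infty\|Z\|_\gamma$, also to
$Y'Z$ and $YZ'$. This bounds $\tn{YZ}$ by a sum of distinct terms of the expanded
product $\tn{Y}\,\tn{Z}$.

(b) This follows from $H(Z)'=\DD H(Z)Z'$ and
$|R^{H(Z)}_{s,t}|\le C(|Z_{s,t}|^2+|R^Z_{s,t}|)$.

(c) For $I=I^0[f,g]$, \eqref{sewing} gives
$\|R^I\|_{2\gamma}\le\|f\|_\infty+Cw\tn{g}$. Moreover
$\|I\|_\infty\le\|I\|_\gamma\le\|W\|_\gamma\|g\|_\infty+\|R^I\|_{2\gamma}$.
For general $\lambda$, use (a) with the paths $e^{\pm\lambda t}$, which are
controlled with derivative zero.
\end{proof}

\subsection{Random dynamics}

Let $(\Omega,\mathcal F,\mathbb P,(\theta_t)_{t\in\R})$ be a metric dynamical
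system~\cite{Arnold}. We assume that $\bfW$ is a rough path cocycle~\cite{BRS},
that is, $\bfW_{s+\tau,t+\tau}(\omega)=\bfW_{s,t}(\theta_\tau\omega)$.

A random variable $T\ge0$ is called \emph{tempered} (from above) if
\[
  \sup_{t\in\R}e^{-\kappa|t|}\,T(\theta_t\omega)<\infty
  \qquad\text{for all }\kappa>0,\ \omega\in\Omega .
\]
A positive $r$ is \emph{tempered from below} if $1/r$ is tempered. Sums and
products of tempered variables are tempered. Taking $\kappa$ so small that
$\mu e^\kappa<1$, we also see that
\begin{equation}\label{series}
  \sum_{n\ge0}\mu^n\,T(\theta_{-n}\omega)\quad
  \text{is finite and tempered if $T$ is tempered and $0<\mu<1$.}
\end{equation}
As in~\cite{KN,BR}, $w$ is assumed to be tempered. For Brownian motion, and for
fractional Brownian motion with Hurst index in $(\gamma,1/2]$, this holds on an
invariant set of full measure by~\cite[Proposition~4.1.3]{Arnold}.

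\subsection{Existence of local random center manifolds}

As in~\cite{BR}, the center and stable subspaces are one-dimensional. We write
$u=(x,y)$, $|u|=|x|+|y|$, $F=(F^c,F^s)$ and $G=(G^c,G^s)$.

\begin{assumptions}\label{ass:eq}
$A=\operatorname{diag}(A^c,A^s)$ with $A^c\ge0$ and $A^s=-\beta<0$. For an
integer $q\ge2$ we have $F\in C^{q+1}(\R^2;\R^2)$ and
$G\in C^{q+3}(\R^2;\cL(\R^d,\R^2))$, with $F(0)=\DD F(0)=0$ and
$G(0)=\DD G(0)=\DD^2G(0)=0$.
\end{assumptions}

The center case proper is $A^c=0$. Our proof uses only the sign of $A^c$.

We recall the definition of $h^c$. We attach to $\omega$ the interval $[-1,0]$,
where~\cite{KN,BR} use $[0,1]$, so our indices are shifted by one. Let $\chi$ be
a Lipschitz cut-off on controlled paths, with $\chi(u)=u$ for
$\|u\|_{\cD}\le1/2$ and $\chi(u)=0$ for $\|u\|_{\cD}\ge1$. Put
$\chi_R(u)=R\chi(u/R)$.

Fix $\eta\in(-\beta,0)$. The Banach space $BC^\eta$ consists of the continuous
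paths $u:(-\infty,0]\to\R^2$ that are controlled on each $[-n-1,-n]$ and satisfy
\[
  \|u\|_{BC^\eta}:=\sup_{n\ge0}e^{\eta n}\|u_{\cdot-n}\|_{\cD}<\infty .
\]
Here the $n$-th norm refers to $\bfW(\theta_{-n}\omega)$. Given a random radius
$R$, let $\bar u$ arise from $u$ by applying $\chi_{R(\theta_{-n}\omega)}$ on
$[-n-1,-n]$ for each $n$. With
$\dd N_s=F(\bar u_s)\,\dd s+G(\bar u_s)\,\dd\bfW_s$, the Lyapunov--Perron map is
\begin{equation}\label{LP}
  J(\omega,u,\xi)_t=\Big(e^{A^ct}\xi-\int_t^0e^{A^c(t-s)}\,\dd N^c_s,\
  \int_{-\infty}^te^{A^s(t-s)}\,\dd N^s_s\Big).
\end{equation}
The integrals are summed over unit intervals, and the Gubinelli derivative is
$G(\bar u)$. We call $R$ \emph{admissible} if $0<R\le1$, $R$ is tempered from
below, and there is $c<1$ such that $J(\omega,\cdot,\xi)$ is a contraction of
$BC^\eta$ with constant $c$ for all $\omega$ and $\xi$.

\begin{theorem}[{\cite[Theorem~4.7 and its proof]{KN}}]\label{thm:KN}
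Under Assumptions~\ref{ass:eq} with $A^c=0$, an admissible radius exists.
\end{theorem}

Only the values of $F$ and $G$ on a bounded set enter~\eqref{LP}, so the global
bounds imposed in~\cite{KN} are no restriction. The gap condition there amounts
to an upper bound on $R$, so the radius may be decreased.

For admissible $R$, let $\Gamma(\xi,\omega)$ be the fixed point of
$J(\omega,\cdot,\xi)$. The function $h^c$ is defined by
\[
  \Gamma(\xi,\omega)_0=(\xi,h^c(\xi,\omega)),\qquad\xi\in\R .
\]
The local center manifold is its graph over a ball whose radius is tempered from
below.

\section{Main Result}\label{sec:main}

\subsection{Our setting}

From now on Assumptions~\ref{ass:eq} hold and $R$ is any admissible radius. The
next lemma contains all that we use about $h^c$.

\begin{lemma}\label{lem:step}
There is a tempered $L\ge1$ such that $|h^c(\xi,\omega)|\le L(\omega)|\xi|$ for
all $\xi$. If $L(\omega)|\xi|\le1$, then~\eqref{rde} has a solution $u=(x,y)$ on
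$[-1,0]$ with
\[
  u_0=(\xi,h^c(\xi,\omega)),\qquad y_{-1}=h^c(x_{-1},\theta_{-1}\omega),
  \qquad\tn{u}\le L(\omega)|\xi| .
\]
\end{lemma}

\begin{proof}
Let $u=\Gamma(\xi,\omega)$. Since $J(\omega,0,\xi)_t=(e^{A^ct}\xi,0)$, the
contraction property gives
\[
  \|u\|_{\cD}\le\|u\|_{BC^\eta}\le(1-c)^{-1}\|J(\omega,0,\xi)\|_{BC^\eta}\le C_0|\xi|
\]
with a constant $C_0\ge1$. Put $L=2C_0w/R$. Then $\tn{u}\le L|\xi|$
by~\eqref{norms}, and in particular $|h^c(\xi,\omega)|\le L|\xi|$. If
$L|\xi|\le1$, then $\|u\|_{\cD}\le R/2$. The cut-off is then inactive on
$[-1,0]$, so $u$ solves~\eqref{rde} there.

For $t\le-1$, \eqref{LP} gives
$x_t=e^{A^c(t+1)}x_{-1}-\int_t^{-1}e^{A^c(t-s)}\,\dd N^c_s$, while the formula
for $y_t$ does not involve the time origin. Hence $u_{\cdot-1}$ is the fixed
point of $J(\theta_{-1}\omega,\cdot,x_{-1})$, and so
$y_{-1}=h^c(x_{-1},\theta_{-1}\omega)$.
\end{proof}

\subsection{Approximation of local center manifolds}

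\paragraph{Ansatz.} For $a=(a_2,\dots,a_q)$ and a function $H=(H^c,H^s)$ put
\[
  \phi(a,x):=\sum_{i=2}^qa_ix^i,\qquad
  M_H(a,x,y):=H^s(x,y)-\partial_x\phi(a,x)\,H^c(x,y).
\]
Following~\cite{BR}, let $f_i(a)$ and $g_i(a)$ be the coefficients of $x^i$ in
the Taylor expansions of $M_F(a,x,\phi(a,x))$ and $M_G(a,x,\phi(a,x))$ at $x=0$.
Because $F,G=O(|u|^2)$, these expansions start at $x^2$, and $a_k$ enters them
only from order $x^{k+1}$ on. Thus, for $2\le i\le q$, the coefficients $f_i,g_i$
are polynomials in $a_2,\dots,a_{i-1}$ which do not depend on the choice of
$q\ge i$.

With $A_i:=A^s-iA^c\le-\beta$, define $\alpha=(\alpha_2,\dots,\alpha_q)$
recursively by
\begin{equation}\label{alpha}
  \alpha_i(t,\omega):=\int_{-\infty}^te^{A_i(t-s)}
  \big(f_i(\alpha(s,\omega))\,\dd s+g_i(\alpha(s,\omega))\,\dd\bfW_s\big).
\end{equation}
We abbreviate $\alpha_i(\omega):=\alpha_i(0,\omega)$.

\begin{lemma}\label{lem:alpha}
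The integrals~\eqref{alpha} converge. They satisfy
$\alpha_i(t,\omega)=\alpha_i(\theta_t\omega)$ and solve
\begin{equation}\label{alphaRDE}
  \dd\alpha_i=[A_i\alpha_i+f_i(\alpha)]\,\dd t+g_i(\alpha)\,\dd\bfW .
\end{equation}
Moreover, $\tn{\alpha_i}$ is tempered.
\end{lemma}

\begin{proof}
Assume this for all indices below $i$, and let
$I_i(\omega):=I^{A_i}[f_i(\alpha),g_i(\alpha)]$. By Lemma~\ref{lem:tools}(a),(c),
$\tn{I_i}$ is tempered. Splitting $(-\infty,0]$ into unit intervals and
using~\eqref{series}, we find that $\alpha_i(\omega)$ is well defined, with the
tempered bound
\begin{equation}\label{alphasum}
  |\alpha_i(\omega)|\le\sum_{n\ge0}e^{-\beta n}\,\tn{I_i(\theta_{-n}\omega)}.
\end{equation}
A shift of the integration variable gives
$\alpha_i(t,\omega)=\alpha_i(\theta_t\omega)$. On $[-1,0]$ we have
$\alpha_i(t,\omega)=e^{A_i(t+1)}\alpha_i(\theta_{-1}\omega)+I_i(\omega)_t$.
This yields~\eqref{alphaRDE} and the temperedness of $\tn{\alpha_i}$.
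\end{proof}

\subsection{The general idea}

We have to estimate
\[
  E(\xi,\omega):=h^c(\xi,\omega)-\phi(\alpha(\omega),\xi).
\]
Lemmas~\ref{lem:step} and~\ref{lem:alpha} give the crude bound
\begin{equation}\label{crude}
  |E(\xi,\omega)|\le L_1(\omega)\,(|\xi|+|\xi|^q)\qquad\text{for all }\xi\in\R,
\end{equation}
where $L_1:=L+\sum_i|\alpha_i|$ is tempered. Along a small orbit on the manifold,
one unit of time damps $E$ by almost $e^{-\beta}$ and adds $O(|\xi|^{q+1})$,
while $|x|$ cannot shrink by much. For $\xi$ that are not small, \eqref{crude} is
already of order $|\xi|^{q+1}$. We combine the two cases in one inequality and
iterate it.

\subsection{Rough path estimates}

\begin{lemma}\label{lem:z}
There is a tempered $T$ with the following property. If $u=(x,y)$
solves~\eqref{rde} on $[-1,0]$ and $\tn{u}\le1$, then
$z_t:=y_t-\phi(\alpha(t),x_t)$ solves
\begin{equation}\label{zeq}
  \dd z=(-\beta z+D_F)\,\dd t+D_G\,\dd\bfW,
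\end{equation}
where
\[
  \|D_F\|_\infty+\tn{D_G}\le T\big(\tn{u}\,\tn{z}+\tn{u}^{q+1}\big).
\]
\end{lemma}

\begin{proof}
Apply the chain rule, using~\eqref{rde} and~\eqref{alphaRDE}. The terms
containing $A$ add up to
$A^sy-\sum_i(A_i+iA^c)\alpha_ix^i=A^sz$. This gives~\eqref{zeq} with
\[
  D_F=M_F(\alpha,x,y)-\sum_{i=2}^qf_i(\alpha)x^i,\qquad
  D_G=M_G(\alpha,x,y)-\sum_{i=2}^qg_i(\alpha)x^i .
\]

Suppose first that $F$ and $G$ are polynomials. After substituting
$y=\phi(\alpha,x)+z$, both $D_F$ and $D_G$ are fixed polynomials in
$(\alpha,x,z)$. Every monomial has degree at least two in $(x,z)$, since
$F,G=O(|u|^2)$. The monomials without $z$ are divisible by $x^{q+1}$, by the
definition of $f_i$ and $g_i$. Hence each of $D_F,D_G$ has the form
\[
  xz\,P_1+z^2P_2+x^{q+1}P_3
\]
with polynomials $P_j$ in $(\alpha,x,z)$. We have $\tn{x}\le\tn{u}\le1$ and
$\tn{z}\le(1+\sum_i\tn{\alpha_i})\tn{u}$. The estimate therefore follows from
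Lemma~\ref{lem:tools}(a) and Lemma~\ref{lem:alpha}.

In general, write $H\in\{F,G\}$ as its Taylor polynomial of degree $q$ plus
$\sum_{j+k=q+1}x^jy^kH_{jk}(u)$, where $F_{jk}\in C^0$ and $G_{jk}\in C^2$. The
remainder does not affect $f_i,g_i$ for $i\le q$. It adds
$\sum x^jy^kM_{H_{jk}}(\alpha,x,y)$ to $D_H$. This term is bounded by a tempered
multiple of $\tn{u}^{q+1}$, in the supremum norm for $H=F$, and in $\tn{\cdot}$
for $H=G$ by Lemma~\ref{lem:tools}(a),(b).
\end{proof}

\subsection{Iteration argument}

\begin{lemma}\label{lem:one}
Let $0<\delta<1$. There is a tempered $B$ such that, for every $\omega$ and
every $\xi\in\R$, some $\xi'$ with $|\xi'|\le(1+\delta)|\xi|$ satisfies
\begin{equation}\label{onestep}
  |E(\xi,\omega)|\le(e^{-\beta}+\delta)\,|E(\xi',\theta_{-1}\omega)|
  +B(\omega)|\xi|^{q+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L|\xi|\le1$. Take $u$ from Lemma~\ref{lem:step} and $z$ from
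Lemma~\ref{lem:z}, so that $z_0=E(\xi,\omega)$ and
$z_{-1}=E(x_{-1},\theta_{-1}\omega)$. Variation of constants gives
\[
  \xi=e^{A^c}x_{-1}+I^{A^c}[F^c(u),G^c(u)]_0,\qquad
  z_t=e^{-\beta(t+1)}z_{-1}+I_t,\quad I:=I^{-\beta}[D_F,D_G].
\]
By Taylor's formula and Lemma~\ref{lem:tools}(a),(b), we have
$\|F(u)\|_\infty+\tn{G(u)}\le C\tn{u}^2$. Also $\tn{u}\le L|\xi|$ and
$\tn{z}\le C|z_{-1}|+\tn{I}$. Lemma~\ref{lem:tools}(c), Lemma~\ref{lem:z} and
$A^c\ge0$ therefore yield a tempered $Q\ge L$, independent of $\xi$, such that
\begin{equation}\label{two}
  |x_{-1}|\le(1+Q|\xi|)\,|\xi|,\qquad
  \tn{I}\le Q|\xi|\big(|z_{-1}|+\tn{I}\big)+Q|\xi|^{q+1}.
\end{equation}
Put $r:=\delta/(2Q)<1$.

If $|\xi|\le r$, take $\xi'=x_{-1}$. Then~\eqref{two} gives
$|\xi'|\le(1+\delta)|\xi|$ and $\tn{I}\le\delta|z_{-1}|+2Q|\xi|^{q+1}$. Hence
\[
  |z_0|\le(e^{-\beta}+\delta)|z_{-1}|+2Q|\xi|^{q+1}.
\]
If $|\xi|>r$, take $\xi'=0$. By~\eqref{crude},
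$|E(\xi,\omega)|\le2L_1r^{-q}|\xi|^{q+1}$.

In both cases~\eqref{onestep} holds with the tempered variable
$B:=2Q+2L_1r^{-q}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:eq} hold and let $R$ be admissible.
\begin{enumerate}
\item[(i)] There is a tempered random variable $K_q$ such that
\[
  \Big|h^c(\xi,\omega)-\sum_{i=2}^q\alpha_i(\omega)\xi^i\Big|
  \le K_q(\omega)\,|\xi|^{q+1}\qquad\text{for all }\omega\in\Omega,\ \xi\in\R .
\]
\item[(ii)] Suppose in addition that $F$ and $G$ are polynomials of degree at
most $q$, and that for some constants $C_\alpha,\eps>0$
\begin{equation}\label{small}
  \|\alpha_i\|_{\cD}\le C_\alpha R\quad(2\le i\le q),\qquad
  R\le\frac{\eps}{(2+\|W\|_\gamma)\,w}.
\end{equation}
Then there is a radius $\rho\le1$, tempered from below, such that
\[
  \Big|h^c(\xi,\omega)-\sum_{i=2}^q\alpha_i(\omega)\xi^i\Big|
  \le K\,|\xi|^{q+1}\qquad\text{for }|\xi|\le\rho(\omega),
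\]
with the deterministic constant $K=C_*(\eps+\eps^{q+1})$. Here $C_*$ depends only
on $\gamma,A,F,G,q$ and $C_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $\delta\in(0,1)$ so small that
\[
  \mu:=(e^{-\beta}+\delta)(1+\delta)^{q+1}<1 .
\]
Apply Lemma~\ref{lem:one} successively at
$\omega,\theta_{-1}\omega,\theta_{-2}\omega,\dots$, starting from $\xi_0=\xi$.
This produces points $\xi_n$ with $|\xi_n|\le(1+\delta)^n|\xi|$. After $m$ steps,
estimate $E(\xi_m,\theta_{-m}\omega)$ by~\eqref{crude} to get
\[
  |E(\xi,\omega)|\le\mu^mL_1(\theta_{-m}\omega)\,(|\xi|+|\xi|^q)
  +|\xi|^{q+1}\sum_{n=0}^{m-1}\mu^nB(\theta_{-n}\omega).
\]
The first term tends to zero as $m\to\infty$, because $L_1$ is tempered. The
claim follows with $K_q(\omega):=\sum_{n\ge0}\mu^nB(\theta_{-n}\omega)$, which is
tempered by~\eqref{series}.

(ii) Since $F$ and $G$ are smooth, (i) also holds with $q+1$ in place of $q$.
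For $|\xi|\le\rho:=\eps/(\eps+K_{q+1})$ it gives
\[
  |E(\xi,\omega)|\le\big(|\alpha_{q+1}(\omega)|+\eps\big)\,|\xi|^{q+1}.
\]
It remains to bound $\alpha_{q+1}$. The polynomials $f_{q+1},g_{q+1}$ in
$a_2,\dots,a_q$ have degree at most $q+1$. They vanish at $a=0$, because
$F^s(x,0)$ and $G^s(x,0)$ contain no term $x^{q+1}$. By~\eqref{norms}
and~\eqref{small}, $\tn{\alpha_i}\le C_\alpha\eps/w$ for $i\le q$. Since $w\ge1$,
Lemma~\ref{lem:tools}(a),(c) gives
\[
  \tn{I_{q+1}}\le Cw\big(\|f_{q+1}(\alpha)\|_\infty+\tn{g_{q+1}(\alpha)}\big)
  \le C'(\eps+\eps^{q+1}),
\]
where $C'$ also depends on $C_\alpha$. Now~\eqref{alphasum} shows that
$|\alpha_{q+1}|\le C'(\eps+\eps^{q+1})/(1-e^{-\beta})$.
\end{proof}

\begin{remark}
Part (ii) is the main theorem of~\cite[Section~3.7]{BR}. The quantity written
$\phi^{-1}(x^{-1}_1)$ there is $\sum_i\alpha_i(\omega)\xi^i$. Polynomiality and
the first condition in~\eqref{small} are the hypotheses
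of~\cite[Section~3.6]{BR}. The second condition in~\eqref{small} is the choice of
cut-off radius made in that proof, which satisfies $R\le\min\{1,C/Z\}$ with
$Z=(1+\|W\|_\gamma)(\|W\|_\gamma+\|\W\|_{2\gamma})$. Indeed,
$(2+\|W\|_\gamma)w\le2+4Z$. Any prescribed $K>0$ is obtained by taking $\eps$
small. The existence of the stationary solutions $\alpha_i$, which is assumed
in~\cite{BR}, is Lemma~\ref{lem:alpha}.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{An example}

Without the smallness condition on the $\alpha_i$, the error constant is random
in general.

\begin{example}
Let $d=1$ and consider
\[
  \dd x=x^2y\,\dd\bfW,\qquad\dd y=(-y+x^2)\,\dd t .
\]
Here $f_2=1$ and $f_i=0$ for $i\ge3$, while $g_2=g_3=g_4=0$ and $g_5=-2a_2^2$.
Thus $\alpha_2=1$, $\alpha_3=\alpha_4=0$ and
$\alpha_5=-2\int_{-\infty}^0e^s\,\dd\bfW_s$. Theorem~\ref{thm:main}(i) gives
\[
  |h^c(\xi,\omega)-\xi^2-\alpha_5(\omega)\xi^5|\le K_5(\omega)|\xi|^6 .
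\]
In particular, $|h^c(\xi,\omega)-\xi^2|/|\xi|^5\to|\alpha_5(\omega)|$ as
$\xi\to0$. For Brownian noise, $\alpha_5$ is a nondegenerate Gaussian variable.
So for $q=4$ no deterministic $K$ works in~\eqref{goal}, however small the
random radius. Accordingly, \eqref{small} fails here, since
$\|\alpha_2\|_{\cD}=1$ and $w$ is unbounded.
\end{example}

\subsection{Comparison with other approximation results}

The arguments in~\cite{Carr} and~\cite{BR} construct the error as a fixed point
in a set of functions, respectively sequences of controlled paths, that are of
order $|\xi|^{q+1}$. They then identify this fixed point with $h^c-\phi$. Here
the error is given from the start, and the only recursion is the scalar
inequality~\eqref{onestep}. Since $\delta$ is chosen after $R$ and $\eta$ have
been fixed, part (i) needs no gap condition depending on $q$ and no further
reduction of the cut-off radius.

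The proof in~\cite[Section~3.6]{BR} also relies on a bound $C|\xi|$ for the
center component on all unit intervals of the past, with a single constant $C$.
Such a bound can fail. For $\dot x=-x^3$ and $\bfW=0$, the backward orbit of every
small $\xi\ne0$ grows until the cut-off acts. Lemma~\ref{lem:one} avoids this
issue, because the iteration ends, with $\xi'=0$, as soon as the orbit leaves the
ball of radius $r$.

\end{document}
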